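\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Sharp thresholds for perturbed lattice crosses]{Sharp integrability thresholds\\ for perturbed lattice crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

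\begin{abstract}
Hedenmalm and Montes-Rodr\'iguez asked whether a lattice cross with steps $\alpha,\beta$ still forms a Heisenberg Uniqueness Pair with the hyperbola after it is perturbed. We show that the answer is negative, however small the product $\alpha\beta$ and the perturbation are, and we find exactly how much integrability restores uniqueness. For densities in $L^1\cap L^p$, uniqueness survives all small perturbations of the gaps if and only if $\alpha\beta<1$ and $p>2/(2-\delta)$. Here $\delta$ is the Hausdorff dimension of the limit set of the Hecke group with parameter $2/\sqrt{\alpha\beta}$.

We also prove that every cross whose gaps are at most $\alpha$ and $\beta$, with $\alpha\beta\le1$, is a uniqueness set for square-integrable densities. This removes the extra hypotheses in the critical case of a theorem of Radchenko and Ramos. It follows that the gap condition $\alpha\beta\le1$ guarantees uniqueness in $L^1\cap L^p$ exactly when $p\ge2$, and that a sufficiently strong gap condition does so exactly when $p>4/3$.
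\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
Let $\Gamma=\{(x,y)\in\R^2\colon xy=1\}$. A finite measure $\mu$ on $\Gamma$ which is absolutely continuous with respect to arclength is described by a density $\psi\in L^1(\R)$. Its Fourier transform
\[
\widehat\mu(x,y)=\int_\R\psi(t)e^{-\pi i(xt+y/t)}\,dt
\]
solves the Klein--Gordon equation $\partial_x\partial_yu+\pi^2u=0$. Following Hedenmalm and Montes-Rodr\'iguez \cite{HM}, one calls $(\Gamma,\Lambda)$ a \emph{Heisenberg Uniqueness Pair} (H.U.P.) if $\widehat\mu|_\Lambda=0$ forces $\psi=0$. We are concerned with the \emph{crosses}
\[
\Lambda_{A,B}=(A\times\{0\})\cup(\{0\}\times B).
\]
Unless we say otherwise, $A=\{a_n\}_{n\in\Z}$ and $B=\{b_n\}_{n\in\Z}$ are strictly increasing and unbounded in both directions.

The main theorem of \cite{HM} says that the lattice cross $A=\alpha\Z$, $B=\beta\Z$ gives an H.U.P. precisely when $\alpha\beta\le1$. The underlying dynamics of Gauss-type maps was developed in \cite{CHM,HM2}. Translated lattices were studied by Giri and Rawat \cite{GR}, and Radchenko and Ramos \cite{RR} proved that translating an arm does not change the threshold. For translated crosses and a single branch of $\Gamma$, see Wan \cite{Wan} and the references there.

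These uniqueness proofs periodize $\psi$, so they need both arms to be arithmetic progressions. Less is known about irregular arms. Ramos and Stoller \cite{RS} treated small symmetric perturbations of the critical lattice cross, for a class of smooth densities. The strongest result that we know is due to Radchenko and Ramos, who adapted a method of Kulikov, Nazarov and Sodin \cite{KNS}. It concerns the condition
\begin{equation}\label{eq:gaps}
a_{n+1}-a_n\le\alpha,\qquad b_{n+1}-b_n\le\beta\qquad(n\in\Z)
\end{equation}
and the classes $\cH_\ell=\{\psi\in L^2((1+|t|^{2\ell})\,dt)\colon\widehat\psi\in C_0(\R)\}$.

\begin{theorem*}[{\cite[Theorem 2(I)]{RR}}]
Let $A,B$ be separated and satisfy \eqref{eq:gaps}. Then $\Lambda_{A,B}$ is a uniqueness set for densities in $\cH_0$ if $\alpha\beta<1$, and for densities in $\cH_2$ if $\alpha\beta=1$.
\end{theorem*}

In the critical case, \cite{RR} also replaces $\cH_2$ by a weighted integrability condition on $\widehat\psi$, and it reaches $\cH_0$ when the arms are arithmetic progressions. For ordinary Fourier uniqueness, Bondarenko and Seip \cite{BS} recently showed that the Sobolev hypothesis of \cite{KNS} cannot simply be dropped. Their theorem does not concern the hyperbola, but it suggests that the class of densities matters.

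\subsection{Main results}
The results above leave open the following problem in its original $L^1$ form.

\begin{question}[{\cite[Section 7(a)]{HM}; see also \cite{RS} and \cite[Question 1]{RR}}]\label{q}
Does a small perturbation of a lattice cross with $\alpha\beta\le1$ still form an H.U.P. with $\Gamma$?
\end{question}

We shall see that it need not. To measure the failure, we use the scale of spaces between $L^1$ and $L^2$.

\begin{definition}
Let $1\le p\le\infty$. The pair $(\Gamma,\Lambda)$ is an \emph{$L^p$-H.U.P.} if $\widehat\mu|_\Lambda=0$ and $\psi\in L^1\cap L^p$ force $\psi=0$. The lattice cross with steps $\alpha,\beta$ is \emph{$L^p$-stable} if there is $\eps>0$ such that $(\Gamma,\Lambda_{A,B})$ is an $L^p$-H.U.P. whenever
\begin{equation}\label{eq:near}
|a_{n+1}-a_n-\alpha|\le\eps,\qquad|b_{n+1}-b_n-\beta|\le\eps\qquad(n\in\Z).
\end{equation}
\end{definition}

For $\lambda>2$, let $\delta(\lambda)$ be the Hausdorff dimension of the limit set of the Hecke group generated by $t\mapsto t+\lambda$ and $t\mapsto-1/t$. An elementary description, which is all that we use, is given in Section~\ref{sec:hecke}. For $\alpha\beta<1$ put
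\[
p_c(\alpha\beta)=\frac{2}{2-\delta(2/\sqrt{\alpha\beta})}.
\]
This exponent increases strictly with $\alpha\beta$. It tends to $4/3$ as $\alpha\beta\to0$ and to $2$ as $\alpha\beta\to1$.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta>0$ and $1\le p\le\infty$. The lattice cross with steps $\alpha,\beta$ is $L^p$-stable if and only if
\[
\alpha\beta<1\qquad\text{and}\qquad p>p_c(\alpha\beta).
\]
\end{theorem}

To prove uniqueness, we measure $\psi$ by the masses that it gives to short intervals. Unlike the Fourier transform, these behave simply under both translation and inversion. We sum their squares against a weight built from the Poincar\'e series of the Hecke group, and show that the resulting energy is at most a fraction of itself. The weight exists for exponents $s>\delta$, and the energy is finite for $s<2-2/p$. This is where $p_c$ comes from.

Our second result completes the theorem of Radchenko and Ramos. No separation of the points is needed.

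\begin{theorem}\label{thm:critical}
Suppose that \eqref{eq:gaps} holds with $\alpha\beta\le1$. If $\psi\in\cH_0$ and $\widehat\mu$ vanishes on $\Lambda_{A,B}$, then $\psi=0$.
\end{theorem}

As in \cite{RR}, equality in the Poincar\'e--Wirtinger inequality makes $(1-t^2)\psi$ almost periodic. For irregular arms there is no group to exploit at this point. Instead we apply the same inequality to the differences of $\psi$ and compare two scales. Together, the two theorems determine what gap conditions can achieve.

\begin{corollary}\label{cor}
Let $1\le p\le\infty$.
\begin{enumerate}[\normalfont(I)]
\item Every cross satisfying \eqref{eq:gaps} with $\alpha\beta\le1$ gives an $L^p$-H.U.P. if and only if $p\ge2$. The same holds with $\alpha\beta<1$ in place of $\alpha\beta\le1$.
\item There is $c_p>0$ such that every cross satisfying \eqref{eq:gaps} with $\alpha\beta\le c_p$ gives an $L^p$-H.U.P. if and only if $p>4/3$.
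\end{enumerate}
\end{corollary}

The negative statements come from one construction, which moves only one arm, by amounts tending to zero. We write $\cN(A,B)$ for the space of $\psi\in L^1$ with $\widehat\mu|_{\Lambda_{A,B}}=0$.

\begin{theorem}\label{thm:negative}
Let $\alpha\beta<1$ and $1\le p<p_c(\alpha\beta)$. There is $c>0$ with the following property. For every $\eps>0$ there are a sequence $A$ with
\[
a_0=0,\qquad|a_n-\alpha n|\le\eps(1+|n|)^{-c},
\]
and a nonzero $\psi\in\cN(A,\beta\Z)$ such that $\int_\R|\psi(t)|^p(1+t^2)^{p-1}\,dt<\infty$.
\end{theorem}

In contrast with the constructions of \cite{KNS,RR,BS}, we do not prescribe $A$ and then interpolate. We build $\psi$ first, in such a way that $\widehat\psi$ changes sign near every point of $\alpha\Z$. Finally, for $p=1$ a much softer argument shows that non-uniqueness is the typical behavior.

\begin{theorem}\label{thm:generic}
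Let $A,B\subset\R$ be locally finite sets, and suppose that $A\setminus\{0\}$ is linearly independent over $\mathbb Q$. Then $\cN(A,B)$ is infinite-dimensional.
\end{theorem}

Thus, for any positive numbers $\eps_n$, the answer to Question~\ref{q} is negative for some perturbation with $|a_n-\alpha n|\le\eps_n$. It is also negative almost surely when the $a_n-\alpha n$ are uniformly bounded independent random variables without atoms.

Section~\ref{sec:prelim} collects the notation and the facts about $\delta$. Theorem~\ref{thm:negative} is proved in Section~\ref{sec:negative}, and Theorems~\ref{thm:main} and~\ref{thm:critical} in Section~\ref{sec:positive}. Section~\ref{sec:appl} contains the proofs of Corollary~\ref{cor} and Theorem~\ref{thm:generic}, and states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. The conjugate exponent of $p$ is $p'$. We use the normalization
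\[
\widehat\psi(x)=\int_\R\psi(t)e^{-\pi ixt}\,dt,\qquad\|\widehat\psi\|_2^2=2\|\psi\|_2^2.
\]
For $\gamma\in PSL_2(\R)$, let $\gamma_*\psi$ be the density of the image of $\psi\,dt$ under $\gamma$. With $S(t)=-1/t$ we have $S_*\psi(t)=t^{-2}\psi(-1/t)$. Hence $\psi\in\cN(A,B)$ means that $\widehat\psi$ vanishes on $A$ and $\widehat{S_*\psi}$ vanishes on $-B$.

The dilation $\psi\mapsto\psi(c\,\cdot)$ maps $\cN(A,B)$ onto $\cN(cA,B/c)$. We may therefore always assume that $\alpha=\beta=2/\lambda$, with $\lambda=2/\sqrt{\alpha\beta}$.

\subsection{Three classical inequalities}
The Poincar\'e--Wirtinger inequality \cite[Section 7.7]{HLP} states that a function $F\in W^{1,2}(J)$ vanishing at both ends of an interval $J$ satisfies $\pi\|F\|_{L^2(J)}\le|J|\,\|F'\|_{L^2(J)}$. Equality holds only for multiples of the first sine function of $J$. Summing over intervals, we get
\begin{equation}\label{eq:wirt}
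\int_\R(t^2-1)|u(t)|^2\,dt\ge0
\end{equation}
whenever $u\in L^2((1+t^2)\,dt)$ and $\widehat u$ vanishes on a sequence with gaps at most $1$.

Next, let $1/2<s<1$. The fractional Morrey inequality \cite[Theorem 8.2]{DPV}, in scale-invariant form, says that for continuous $F$ and $J=[x,x']$,
\begin{equation}\label{eq:morrey}
|F(x)-F(x')|^2\le C_s|J|^{2s-1}\iint_{J\times J}\frac{|F(y)-F(y')|^2}{|y-y'|^{1+2s}}\,dy\,dy'.
\end{equation}
For $F=\widehat u$, the same double integral over $\R^2$ is a constant multiple of $\int|t|^{2s}|u|^2$.

Finally, if real numbers $\xi_n$ are at mutual distance at least $1$, then \cite[Corollary 2]{MV} gives
\begin{equation}\label{eq:sieve}
\sup_{x\in\R}\int_x^{x+1}\Big|\sum_nc_ne^{\pi i\xi_nt}\Big|^2dt\lesssim\sum_n|c_n|^2.
\end{equation}

\subsection{The Hecke group}\label{sec:hecke}
Fix $\lambda>2$ and let $I=[-1,1]$. For integers $j\ne0$ put
\[
\tau_j(t)=t+j\lambda,\qquad\phi_j=S\circ\tau_j.
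\]
The $\phi_j$ map $I$ onto disjoint subintervals of $I$, with $0<\phi_j'\le(\lambda-1)^{-2}$. For a word $w=(j_1,\dots,j_m)$ of length $|w|=m$, set
\[
\phi_w=\phi_{j_m}\circ\dots\circ\phi_{j_1},\qquad r_w=\phi_w'(0),\qquad Z_m(s)=\sum_{|w|=m}r_w^s.
\]
The empty word gives the identity. We define
\[
\delta(\lambda)=\inf\Big\{s\colon\sum_{m\ge0}Z_m(s)<\infty\Big\}.
\]
This is the exponent of convergence of the Hecke group, and it equals the dimension of the limit set; see \cite{Be,Pa,So}.

The pole $\zeta_w$ of $\phi_w$ satisfies
\begin{equation}\label{eq:pole}
\zeta_{(j)}=-j\lambda,\qquad\zeta_{(j_1,\dots,j_m)}=-j_1\lambda-1/\zeta_{(j_2,\dots,j_m)},
\end{equation}
so $|\zeta_w|\ge\lambda-1$. Since $\phi_w'(t)=r_w(1-t/\zeta_w)^{-2}$, we obtain
\begin{equation}\label{eq:dist}
\phi_w'\asymp r_w\ \text{ on }I,\qquad r_{wv}\asymp r_wr_v,\qquad Z_{m+m'}(s)\asymp Z_m(s)Z_{m'}(s),
\end{equation}
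with constants depending only on $\lambda$ when $1/2<s\le1$. For such $s$ it follows that $Z_m(s)\asymp e^{mP(s)}$, where $P$ is finite, convex and strictly decreasing.

As $s\downarrow1/2$ we have $Z_1(s)\to\infty$, hence $P(s)\to\infty$. Also $P(1)\le0$, because the intervals $\phi_w(I)$ with $|w|=m$ are disjoint. So $\delta$ is the unique zero of $P$, and $1/2<\delta\le1$.

The next lemma is classical \cite{Be,PS}. We include a short proof.

\begin{lemma}\label{lem:delta}
The function $\delta$ is strictly decreasing on $(2,\infty)$, with limit $1$ at $2$ and limit $1/2$ at $\infty$. In particular $1/2<\delta<1$.
\end{lemma}

\begin{proof}
Multiplying the matrices of the $\phi_j$ shows that $r_w=D_w^{-2}$, where $D_w$ is the tridiagonal determinant with diagonal $j_1\lambda,\dots,j_m\lambda$ and off-diagonal entries $1$. As a polynomial in $\lambda$, it has its $m$ roots in the disc $|z|\le2$, and there $\re(\lambda-z)^{-1}\ge(\lambda+2)^{-1}$. Hence $(\lambda+2)^{2m}r_w$ is nonincreasing in $\lambda$. So $P(s)$, and with it $\delta$, decreases strictly.

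For $s>1/2$ we have $Z_m(s)\le\big(\sum_{j\ne0}(|j|\lambda-1)^{-2s}\big)^m$, which gives the limit at $\infty$.

Now fix $1/2<s<1$, and write $\lambda=t_*+1/t_*$ with $t_*=1-\eta\in(0,1)$. The $\phi_j$ preserve $[-t_*,t_*]$. On this interval put
\[
p_j(t,\lambda)=\frac{(1-t^2)\phi_j'(t)}{1-\phi_j(t)^2}=\frac{1-t^2}{(t+j\lambda)^2-1}.
\]
By telescoping, $\sum_{j\ne0}p_j(t,2)=1$. One term of this sum is $(1-|t|)/(3+|t|)\in[\eta/4,1/3]$, so $\sum_jp_j(t,2)^s\ge1+c_s\eta^s$ with $c_s>0$. Since $|t+2j|-1\ge|j|\eta$ and $\lambda-2=\eta^2/t_*$, we also have $p_j(t,\lambda)\ge t_*^2p_j(t,2)$. Therefore $\sum_jp_j(t,\lambda)^s\ge1$ when $\eta$ is small. Iterating from $t=0$ gives $Z_m(s)\ge(1-t_*^2)^s$ for every $m$, so $\delta\ge s$.
\end{proof}

\section{Proof of Theorem \ref{thm:negative}}\label{sec:negative}

\subsection{Preliminary reductions}
Let $\alpha=\beta=2/\lambda$, and let
\[
V=\{u\in L^1\colon\widehat u|_{\alpha\Z}=0\}.
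\]
This closed subspace contains $u-(\tau_j)_*u$ for every $u\in L^1$. The condition on the vertical arm is $\psi\in S_*V$, and it implies $\widehat\psi(0)=0$.

The map $\psi(t)\mapsto\overline{\psi(-t)}$ preserves $S_*V$ and conjugates $\widehat\psi$. It also preserves the norm
\[
\|\psi\|_*=\Big(\int_\R|\psi|^p(1+t^2)^{p-1}\,dt\Big)^{1/p}\gtrsim\|\psi\|_1.
\]
It therefore suffices to find $\psi\in S_*V$ with $\|\psi\|_*<\infty$ such that $\re\widehat\psi$ takes both signs very near each point of $\alpha\Z$.

The hypothesis $p<p_c$ means that $2/p'<\delta$. Fix $s$ with $\max(1/2,2/p')<s<\delta$, so that $P(s)>0$. Choose $m_0$ with $Z_{m_0}(s)$ large compared with the constants in \eqref{eq:dist}, and then a finite set of letters whose words carry half of this sum. \emph{In this section all words use only these letters}, and $Z_m$ denotes the restricted sum at the exponent $s$. Then \eqref{eq:dist} still holds, and $Z_m\gtrsim e^{\kappa m}$ for some $\kappa>0$.

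The poles $\zeta_w$ are now bounded. By \eqref{eq:pole}, poles of words with different first letters are at distance at least $\lambda-2$, and removing a common first letter changes the distance by a bounded factor. So there is $D\ge2$ such that there are at most $D^m$ words of length $m$, and
\begin{equation}\label{eq:D}
r_w\ge D^{-m},\qquad|\zeta_w-\zeta_{w'}|\ge D^{-m}\qquad(|w|=|w'|=m,\ w\ne w').
\end{equation}

Choose positive numbers $\eps_1,\eps_2,\eps_3,\eps_4$, in this order, so that
\begin{equation}\label{eq:param}
2\eps_1<\frac s2-\frac1{p'},\qquad3\eps_2\log D+2\eps_3<\eps_1,\qquad2\eps_3<\kappa\eps_2,\qquad s\eps_3<\eps_4<\eps_3.
\end{equation}
In particular $\eps_1<1/4$. The last parameter is a large integer $Q$, on which implicit constants do not depend. A \emph{level} is a number $N\in\{Q,2Q,4Q,\dots\}$. For each level put $L_N=N^{1-\eps_1}$, and let $m_N$ be an odd integer with $|m_N-\eps_2\log N|\le1$. Write $\gamma_w=\phi_w\circ S$. For $T\ge2$, the pole of $\gamma_w$ is at distance at least $1$ from $T$, and $\gamma_w'(T)\asymp T^{-2}r_w$.

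\begin{lemma}\label{lem:sep}
If $Q$ is large, then for each level $N$ there is $T_N\in[N^{\eps_3},N^{\eps_3}+1]$ such that
\[
\big|\log\gamma_w'(T_N)-\log\gamma_{w'}'(T_N)\big|\ge N^{-\eps_1}\qquad(|w|=|w'|\le m_N,\ w\ne w').
\]
\end{lemma}

\begin{proof}
The difference in question is $\log(\phi_w'/\phi_{w'}')$ at $t=-1/T_N$. Let $m=|w|$. On $I$, the derivative of this function is $2(\zeta_w-t)^{-1}-2(\zeta_{w'}-t)^{-1}$, whose modulus is $\gtrsim D^{-m}$ by \eqref{eq:D}. So each pair excludes a set of $t$ of measure $\lesssim D^mN^{-\eps_1}$. All pairs together exclude measure $\lesssim D^{3m_N}N^{-\eps_1}=o(N^{-2\eps_3})$, while the available $t$ fill an interval of length $\asymp N^{-2\eps_3}$.
\end{proof}

\subsection{Wave packets}
Fix a real even $g\in C_c^\infty(\R)$ such that
\begin{equation}\label{eq:g}
\widehat g(y)\ge\frac12,\qquad\sum_{k\ne0}|\widehat g(y+2k)|\le\frac14\qquad(|y|\le2/3).
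\end{equation}
To obtain it, take a smooth even bump which equals $1$ on $[-2/3,2/3]$ and is supported in $[-1,1]$, and cut off its inverse Fourier transform smoothly and far from the origin. Define
\[
g_{T,L,\xi}(t)=Lg(L(t-T))e^{\pi i\xi(t-T)},\qquad\text{so that}\qquad\widehat{g_{T,L,\xi}}(x)=e^{-\pi ixT}\,\widehat g\Big(\frac{x-\xi}L\Big).
\]

\begin{lemma}\label{lem:packet}
Let $L$ be large, let $|\xi|\le L^2$, and let $\gamma\in PSL_2(\R)$ have no pole in $(T-1,T+1)$. Then $u=\gamma_*g_{T,L,\xi}$ satisfies, for every $M$,
\[
\|u\|_p\lesssim\Big(\frac L{\gamma'(T)}\Big)^{1/p'},\qquad|\widehat u(x)|\le C_M\Big(1+\frac{|x\gamma'(T)-\xi|}L\Big)^{-M}.
\]
\end{lemma}

\begin{proof}
On the support of the packet we have $\gamma'\asymp\gamma'(T)$ and $|\gamma^{(k)}|\le C_k\gamma'(T)$ for $k\ge2$. The first estimate follows by a change of variables. For the second, write
\[
\widehat u(x)=\int g(v)e^{\pi i\Theta(v)}\,dv,\qquad\Theta(v)=\xi v/L-x\gamma(T+v/L),
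\]
and let $\Delta=|\Theta'(0)|=|x\gamma'(T)-\xi|/L$. Since $|x|\gamma'(T)\le L^2+L\Delta$, we have $|\Theta^{(k)}|\le C_k(1+\Delta/L)$ for $k\ge2$. If $\Delta$ is large, then $|\Theta'|\ge\Delta/2$ on the support of $g$, and we integrate by parts $M$ times. Otherwise the bound is trivial.
\end{proof}

\subsection{The construction}
Let $K_N=\{k\in\Z\colon N/2\le|k|L_N\le3N\}$, so that $|K_N|\lesssim N^{\eps_1}$. For signs $z_{N,k}\in\{\pm1\}$, to be chosen later, put
\[
\sigma_N=N^{-s/2}\sum_{k\in K_N}z_{N,k}\,i^k\,g_{T_N,L_N,kL_N}.
\]
The Fourier transform of $\sigma_N$ oscillates rapidly. Our task is to move $\sigma_N$ into $S_*V$ without destroying this oscillation near $\alpha\Z$.

For a fixed level $N$, set $q_w=r_w^s/Z_{m_N}$ if $|w|=m_N$, and $q_w=\sum_jq_{wj}$ for shorter words. The $q_w$ of any given length add up to $1$. By \eqref{eq:dist} we have $q_w\asymp r_w^s/Z_{|w|}$, and hence
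\begin{equation}\label{eq:q}
\sum_{|w|=m}q_w^2r_w^{-s}\lesssim\frac1{Z_m}\lesssim e^{-\kappa m}\qquad(m\le m_N).
\end{equation}
Let $\mu_m=\sum_{|w|=m}q_w(\gamma_w)_*\sigma_N$, so that $\mu_0=S_*\sigma_N$. Since $S\gamma_{wj}=\tau_j\gamma_w$,
\[
d_m:=\mu_m-S_*\mu_{m+1}=\sum_{|w|=m}\sum_jq_{wj}\big(1-(\tau_j)_*\big)(\gamma_w)_*\sigma_N\in V\qquad(m<m_N).
\]
Define $\psi_N\in S_*V$ as the sum of $S_*d_m$ over the even $m<m_N$. Regrouping the terms gives
\[
\psi_N=\sigma_N-e_N,\qquad e_N=\mu_{m_N}+\sum_{m<m_N,\ m\text{ odd}}d_m.
\]
In particular,
\begin{equation}\label{eq:eN}
\widehat{e_N}(x)=\sum_{m\le m_N,\ m\text{ odd}}\ \sum_{|w|=m}\tilde q_w(x)\,\widehat{(\gamma_w)_*\sigma_N}(x).
\end{equation}
Here $\tilde q_w=q_w$ if $|w|=m_N$. For shorter words $\tilde q_w(x)=\sum_jq_{wj}(1-e^{-\pi ixj\lambda})$, so that $|\tilde q_w(x)|\lesssim q_w\dist(x,\alpha\Z)$.

The $e_N$ are supported in a fixed bounded interval, and $\sigma_N$ is supported within distance $1$ of $T_N$. Lemma~\ref{lem:packet} gives
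\[
\|\sigma_N\|_*+\|e_N\|_*\lesssim m_NN^{-s/2+\eps_1}\big(L_NT_N^2D^{m_N}\big)^{1/p'}\lesssim N^{-s/2+1/p'+2\eps_1}.
\]
By \eqref{eq:param} this is summable over the levels, uniformly in $Q$ and in the signs.

One more term takes care of the frequencies below $Q$. Put
\[
T_0=(Q/2)^{\eps_3},\qquad\sigma_0=iQ^{-4}g_{T_0,2Q,0},\qquad e_0=(S\tau_{Q^2}S)_*\sigma_0,\qquad\psi_0=\sigma_0-e_0\in S_*V.
\]
The function $e_0$ is purely imaginary and supported in $|t|\lesssim Q^{-2}$. The derivative of $S\tau_{Q^2}S$ at $T_0$ is $\gtrsim Q^{-5}$. Using Lemma~\ref{lem:packet} for the second bound, we get
\begin{equation}\label{eq:low}
|\re\widehat{e_0}(x)|\lesssim Q^{-6}|x|,\qquad|\widehat{\psi_0}(x)|\lesssim Q^{-4}(1+Q^{-6}|x|)^{-1/2}\le|x|^{-1/2}.
\end{equation}
Our function is
\[
\psi=\psi_0+\sum_N\psi_N\in S_*V,\qquad\|\psi\|_*<\infty.
\]

\subsection{The choice of signs}
For $n\in\Z$ write
\[
X=X_n=\max(|\alpha n|,Q),\qquad\eta=X^{-\eps_4},\qquad J_n=[\alpha n-\eta,\alpha n+\eta].
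\]
Fix a smooth $\chi\ge0$ supported in $[-1,1]$ with integral $1$, and let $\chi_n(x)=\eta^{-1}\chi((x-\alpha n)/\eta)$. We test against the functionals
\[
E_n(u,T)=\int\widehat u(x)\chi_n(x)e^{\pi iTx}\,dx=\int u(t)\widehat{\chi_n}(t-T)\,dt.
\]
A quantity is called \emph{negligible} if it is $O(X^{-10})$, uniformly in $n$, $Q$ and the signs.

\begin{lemma}\label{lem:signs}
Let $e=\sum_Ne_N$, summed over the levels. If $|\alpha n|\le Q$, then $E_n(e,0)$ is negligible. Moreover, there is $\eps_5>0$ such that, for large $Q$ and a suitable choice of signs,
\[
|E_n(e,0)|\le X^{-s/2-\eps_5}\qquad\text{whenever }|\alpha n|>Q.
\]
\end{lemma}

\begin{proof}
Let $x\in J_n$, and at level $N$ write $y_w=x\gamma_w'(T_N)$.

If $N\ge X$, then $|y_w|\le N/4$. By Lemma~\ref{lem:packet}, every packet in \eqref{eq:eN} then contributes $O(N^{-\eps_1M})$ for every $M$. So these levels are negligible in total. This proves the first assertion, and we assume from now on that $X=|\alpha n|>Q$.

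If $N\le X^{1/2}$, then $|y_w|\gtrsim XN^{-\eps_1}\ge X^{7/8}$ by \eqref{eq:D} and \eqref{eq:param}. These levels are negligible by the same lemma.

There remain $O(\log X)$ levels with $X^{1/2}<N<X$. Fix one of them and a length $m\le m_N$. The coefficient of $z_{N,k}$ in the inner sum of \eqref{eq:eN} has modulus at most a constant times
\[
N^{-s/2}\sum_{|w|=m}|\tilde q_w(x)|H_{w,k},\qquad H_{w,k}=\big(1+|y_w/L_N-k|\big)^{-2}.
\]
We claim that
\begin{equation}\label{eq:schur}
\sum_{|w|=m}H_{w,k}\lesssim1,\qquad\sum_{k\in K_N}H_{w,k}\lesssim\min\Big(1,\frac N{|y_w|}\Big)\le\Big(\frac N{|y_w|}\Big)^s.
\end{equation}
By Lemma~\ref{lem:sep}, the $y_w$ with $|y_w|\ge N/4$ are at mutual distance $\gtrsim L_N$. The other words number at most $D^m\lesssim N^{\eps_1}$, and each has $H_{w,k}\lesssim N^{-2\eps_1}$. This gives the first bound. The second is clear for $|y_w|\le6N$. For larger $|y_w|$ the sum is $\lesssim(N/L_N)(L_N/|y_w|)^2\le N/|y_w|$.

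By the Cauchy--Schwarz inequality and \eqref{eq:schur}, the sum over $k$ of the squared moduli of these coefficients is
\[
\lesssim\sum_{|w|=m}|\tilde q_w(x)|^2|y_w|^{-s}\lesssim X^{-s}T_N^{2s}\sum_{|w|=m}|\tilde q_w(x)|^2r_w^{-s}.
\]
Now apply \eqref{eq:q}. For $m<m_N$ we have $|\tilde q_w(x)|\lesssim\eta q_w$, which gives the bound $X^{-s+2s\eps_3-2\eps_4}$. For $m=m_N$ we get $X^{-s}N^{2s\eps_3-\kappa\eps_2}$. By \eqref{eq:param} and $N>X^{1/2}$, both are $\lesssim X^{-s-6\eps_5}$ for some $\eps_5>0$. We may take $\eps_5<1$.

Sum over $m$ and $N$, and average over $x$ against $\chi_n$. Minkowski's inequality shows that, up to a negligible term, $E_n(e,0)$ is a finite linear combination of the signs whose coefficients have $\ell^2$ norm $\lesssim X^{-s/2-3\eps_5}\log^2X\lesssim X^{-s/2-2\eps_5}$. Choose the signs independently and uniformly. By Hoeffding's inequality, this combination exceeds $\frac12X^{-s/2-\eps_5}$ in modulus with probability at most $4\exp(-c'X^{2\eps_5})$, where $c'>0$. For large $Q$, these probabilities add up to less than $1$ over all $n$ with $|\alpha n|>Q$.
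\end{proof}

\subsection{Conclusion}
Fix signs as in Lemma~\ref{lem:signs}, and let $f=\re\widehat\psi$. If $f$ does not take both signs on $J_n$, then $|\int f\chi_ne^{\pi iTx}|\le|\int f\chi_n|$ for every $T$. So it suffices to find, for each $n$, a number $T$ with
\begin{equation}\label{eq:goal}
|E_n(\psi,T)|>|E_n(\psi,-T)|+2|\re E_n(\psi,0)|.
\end{equation}
If $|\alpha n|>Q$, take $T=T_N$, where $N$ is the level with $N<|\alpha n|\le2N$. Otherwise take $T=T_0$. In both cases $\eta T\asymp X^{\eps_3-\eps_4}$.

We have $|\widehat{\chi_n}(t)|\le C_M(\eta|t|)^{-M}$. Hence $E_n(u,T')$ is negligible whenever $\|u\|_1\lesssim1$ and the support of $u$ is at distance $\gtrsim T$ from $T'$. This has three consequences.
\begin{itemize}
\item $E_n(\psi,-T)$ is negligible.
\item Up to a negligible error, only the term $\sigma_N$ or $\sigma_0$ located at $T$ contributes to $E_n(\psi,T)$.
\item The $\sigma_{N'}$ with $N'\ge X/8$ contribute negligibly to $E_n(\psi,0)$, and so does $\sigma_0$ if $|\alpha n|\le Q$.
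\end{itemize}
The $\sigma_{N'}$ with $N'<X/8$ also contribute negligibly to $E_n(\psi,0)$. Indeed, their frequencies $kL_{N'}$ are at distance at least $X/2\ge X^{\eps_1}L_{N'}/2$ from $J_n$.

Suppose that $|\alpha n|>Q$, and let $k_0\in K_N$ be an integer nearest to $\alpha n/L_N$. For $x\in J_n$, \eqref{eq:g} gives
\[
\re\Big(z_{N,k_0}i^{-k_0}\sum_{k\in K_N}z_{N,k}i^k\,\widehat g(x/L_N-k)\Big)\ge\frac14,
\]
because the terms with $k-k_0$ odd are purely imaginary. Hence $|E_n(\sigma_N,T)|\ge\frac14X^{-s/2}$. By Lemma~\ref{lem:signs} and \eqref{eq:low}, the right side of \eqref{eq:goal} is $\lesssim X^{-s/2-\eps_5}+X^{-1/2}$. Since $s<1$, \eqref{eq:goal} holds for large $Q$.

Suppose that $|\alpha n|\le Q$. Then $|E_n(\sigma_0,T)|\ge\frac12Q^{-4}$ by \eqref{eq:g}. The right side of \eqref{eq:goal} is $O(Q^{-5})$ by Lemma~\ref{lem:signs} and \eqref{eq:low}. Again \eqref{eq:goal} holds.

So $f\not\equiv0$, and $f$ has a zero $a_n$ in every $J_n$. We may take $a_0=0$. For large $Q$ the $J_n$ are disjoint and $X_n^{-\eps_4}\le\eps(1+|n|)^{-\eps_4/2}$. The function $\frac12\big(\psi(t)+\overline{\psi(-t)}\big)$ has all the properties claimed in Theorem~\ref{thm:negative}.\qed

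\section{Proof of Theorems \ref{thm:main} and \ref{thm:critical}}\label{sec:positive}

\subsection{A weighted inequality}
Let $\alpha=2/\lambda<1$ and $\delta<s<1$. On $I$ define
\[
h(t)=\sum_w\phi_w'(t)^s,
\]
where the sum runs over all words, including the empty one. By \eqref{eq:dist}, $h$ is continuous and positive. It is even because $\phi_{-j}(-t)=-\phi_j(t)$. We extend it continuously to $\R$ by $h(t)=|t|^{-2s}h(-1/t)$.

Sorting the words by their first letter gives $\sum_{j\ne0}h(t+j\lambda)=h(t)-1$ on $I$. By continuity, there are $\theta<1$ and $1<\rho'<\lambda/2$ with
\begin{equation}\label{eq:h}
\sum_{j\ne0}h(t+j\lambda)\le\theta h(t)\qquad(|t|\le\rho').
\end{equation}
Put $\omega=1/h$, so that $\omega(t)=|t|^{2s}\omega(-1/t)\asymp(1+|t|)^{2s}$, and fix $\rho\in(1,\rho')$. Note that $L^2(\omega)\subset L^1$, since $s>1/2$.

The following lemma plays the role of \eqref{eq:wirt}. Its first step is a weighted $L^2$ form of the periodization argument of \cite{HM}.

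\begin{lemma}\label{lem:weighted}
There are $\eps>0$ and $\theta_1\in(0,1)$ with the following property. If all gaps of $A$ are within $\eps$ of $\alpha$, and $u\in L^2(\omega)$ satisfies $\widehat u|_A=0$, then
\[
\int_{|t|\le\rho}|u|^2\omega\le\theta_1\int_{|t|>\rho}|u|^2\omega.
\]
\end{lemma}

\begin{proof}
Fix $\theta'\in(\theta,1)$. Choose a continuous $W$ with $-\omega\le W\le\theta'\omega$, such that $W=-\omega$ for $|t|\le\rho$ and $W=\theta'\omega$ for $|t|\ge\rho'$.

\medskip\noindent\textbf{Step 1.} For all $u\in L^2(\omega)$ and $y\in\R$,
\begin{equation}\label{eq:step1}
\int W|u|^2\ge-C\sum_n|\widehat u(y+\alpha n)|^2.
\end{equation}
After a modulation we may take $y=0$. The periodization $\Pi u(t)=\sum_ju(t+j\lambda)$ has Fourier coefficients $\widehat u(\alpha n)/\lambda$. For $|t|\le\rho'$, the Cauchy--Schwarz inequality and \eqref{eq:h} give
\[
|u(t)|\le|\Pi u(t)|+\Big(\theta h(t)\sum_{j\ne0}(|u|^2\omega)(t+j\lambda)\Big)^{1/2}.
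\]
Hence $(|u|^2\omega)(t)\le C|\Pi u(t)|^2+\theta'\sum_{j\ne0}(|u|^2\omega)(t+j\lambda)$. The translates of $[-\rho',\rho']$ by multiples of $\lambda$ are disjoint, so integration and Parseval's identity prove \eqref{eq:step1}.

\medskip\noindent\textbf{Step 2.} Suppose that $\widehat u$ vanishes at points $x_n$ with $|x_n-y-\alpha n|\le\eps'<\alpha/2$ for all $n$. Apply \eqref{eq:morrey} on the disjoint intervals joining $x_n$ to $y+\alpha n$. With \eqref{eq:step1}, this gives
\begin{equation}\label{eq:step2}
\int W|u|^2\ge-C(\eps')^{2s-1}\int\omega|u|^2.
\end{equation}

\medskip\noindent\textbf{Step 3.} Now let $u$ be as in the lemma. We localize in frequency. Fix a real even $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and for $M\ge1$ define $u_y$ by
\[
\widehat{u_y}(x)=M^{-1/2}\chi\big((x-y)/M\big)\widehat u(x).
\]
Plancherel's theorem in $y$ shows that $\int|u_y(t)|^2\,dy=(K_M*|u|^2)(t)$, where $K_M(t)=MK(Mt)$ and $K$ is a fixed even Schwartz probability density.

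Let $a_k$ be a point of $A$ nearest to $y$. The function $\widehat{u_y}$ vanishes at $a_{k+n}$ for $|n|\le M/\alpha+1$, and at $a_k+\alpha n$ for all other $n$. So \eqref{eq:step2} applies to $u_y$ with $\eps'=CM\eps$, provided that this number is small. Integrating in $y$ and using $K_M*\omega\lesssim\omega$, we get
\[
\int(K_M*W)|u|^2\ge-C(M\eps)^{2s-1}\int\omega|u|^2.
\]
The function $W(t)(1+|t|)^{-2s}$ is continuous and has a limit at infinity. Hence $\sup|K_M*W-W|/\omega\to0$ as $M\to\infty$. Choosing first $M$ large and then $\eps$ small, we obtain $\int W|u|^2\ge-\tau\int\omega|u|^2$ with $\tau=(1-\theta')/4$. The lemma follows with $\theta_1=(\theta'+\tau)/(1-\tau)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We begin with the `if' part. Let $\alpha=\beta=2/\lambda<1$. Since $L^1\cap L^p$ decreases with $p$, we may assume that $p_c<p\le2$. Fix $s$ with $\delta<s<2-2/p$, and take $\omega,\rho,\eps,\theta_1$ as above. Let $A,B$ satisfy \eqref{eq:near}, let $\psi\in\cN(A,B)\cap L^p$, and put $\varphi=S_*\psi$.

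For $\ell>0$ and $m\in\R$, let $U_\psi(m,\ell)$ be the integral of $\psi$ over the interval with midpoint $m$ and length $\ell$. For a small $\ell_0>0$ define
\[
\mathcal I(\psi)=\int_0^{\ell_0}\!\!\int_{|m|\le\rho}|U_\psi|^2\,\omega(m)\,\frac{dm\,d\ell}{\ell^{2+s}},\qquad\mathcal O(\psi)=\int_0^{\ell_0}\!\!\int_{|m|>\rho}|U_\psi|^2\,\omega(m)\,\frac{dm\,d\ell}{\ell^{2+s}}.
\]
The function $U_\psi(\cdot,\ell)=\psi*1_{[-\ell/2,\ell/2]}$ is bounded, and its Fourier transform vanishes on $A$. If its integral over $|m|>\rho$ in Lemma~\ref{lem:weighted} is finite, it belongs to $L^2(\omega)$ and the lemma applies. Otherwise the conclusion of the lemma is trivial. The same reasoning applies to $\varphi$ and $-B$. Therefore
\begin{equation}\label{eq:IO}
\mathcal I(\psi)\le\theta_1\mathcal O(\psi),\qquad\mathcal I(\varphi)\le\theta_1\mathcal O(\varphi).
\end{equation}

Now take $\ell_0<\rho-1$. An interval $[t_1,t_2]$ that occurs in $\mathcal O$ does not meet $I$. Its image under $S$ lies in $I$, and has length and midpoint
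\[
\tilde\ell=\frac\ell{t_1t_2}<\ell_0,\qquad\tilde m=-\frac m{t_1t_2}.
\]
We have $U_\psi(m,\ell)=U_\varphi(\tilde m,\tilde\ell)$. The measure $\ell^{-2}dm\,d\ell=(t_2-t_1)^{-2}dt_1dt_2$ is invariant under $S$. Finally,
\[
\frac{\ell^{-s}\omega(m)}{\tilde\ell^{-s}\omega(\tilde m)}=\Big(\frac{m^2}{t_1t_2}\Big)^s\frac{\omega(-1/m)}{\omega(\tilde m)}.
\]
Since $t_1t_2=m^2-\ell^2/4$ and $\omega$ is uniformly continuous on $I$, this ratio tends to $1$ uniformly as $\ell_0\to0$. For small $\ell_0$ we conclude that
\[
\mathcal O(\psi)\le\theta_1^{-1/2}\mathcal I(\varphi),\qquad\mathcal O(\varphi)\le\theta_1^{-1/2}\mathcal I(\psi).
\]
Together with \eqref{eq:IO}, this gives
\[
\mathcal I(\psi)\le\theta_1^{1/2}\mathcal I(\varphi)\le\theta_1\mathcal I(\psi).
\]
By Young's inequality, $\|U_\psi(\cdot,\ell)\|_2^2\le\ell^{3-2/p}\|\psi\|_p^2$. Thus $\mathcal I(\psi)<\infty$, because $s<2-2/p$. It follows that $\mathcal I(\psi)=\mathcal I(\varphi)=0$. So $\psi$ and $\varphi$ vanish almost everywhere on $I$, which means that $\psi=0$.

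For the `only if' part, let $\alpha'>\alpha$ be arbitrarily close to $\alpha$. If $\alpha\beta\ge1$, then $\alpha'\beta>1$, and $\cN(\alpha'\Z,\beta\Z)$ contains a nonzero bounded function. This is the difference of two Poisson kernels from \cite{HM}; see also \cite{RR}. If $\alpha\beta<1$ and $p\le p_c(\alpha\beta)$, then $p<p_c(\alpha'\beta)$ by Lemma~\ref{lem:delta}, and we apply Theorem~\ref{thm:negative} with steps $\alpha',\beta$. In both cases, for every $\eps>0$, some cross satisfying \eqref{eq:near} fails to give an $L^p$-H.U.P.\qed

\subsection{Proof of Theorem \ref{thm:critical}}
After increasing $\alpha$ and dilating, we may assume that $\alpha=\beta=1$. Put $\varphi=S_*\psi$. The reductions in Step 1 follow \cite{RR}; the remaining steps replace the additional hypotheses made there.

\medskip\noindent\textbf{Step 1: almost periodicity.}
For $\psi\in\cH_0$ we have $t\varphi\in L^2$. As in \cite{RR}, the values of $\widehat\mu$ on the vertical axis are those of a continuous function $G(-y)$ with $G'=-\pi i\,\widehat{t\varphi}$. The choice of the additive constant will play no role.

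Since $G$ vanishes on $-B$, the Poincar\'e--Wirtinger inequality gives $G\in L^2$. So $G=\widehat{\varphi_1}$ with $\varphi_1\in L^2$ and $t\varphi_1=t\varphi$, whence $\varphi\in L^2$. Thus $\psi$ and $\varphi$ both lie in $L^2((1+t^2)\,dt)$ and satisfy \eqref{eq:wirt}. But
\[
\int(t^2-1)|\psi|^2=-\int(t^2-1)|\varphi|^2,
\]
so equality holds for both. Consequently $\widehat\psi$ vanishes on every gap of $A$ shorter than $1$. On a gap $[a_n,a_n+1]$ it equals $c_n\sin\pi(x-a_n)$, with $\sum|c_n|^2<\infty$. Computing $\widehat\psi''+\pi^2\widehat\psi$ as a distribution, we find
\[
F(t):=(1-t^2)\psi(t)=\frac{1+e^{\pi it}}{2\pi}\sum_nc_ne^{\pi ia_nt}=:\sum_{a\in A}F_ae^{\pi iat}.
\]
The $a_n$ in the middle sum are at mutual distance at least $1$. By \eqref{eq:sieve}, $F$ is a limit of trigonometric polynomials in the norm $\sup_x\|\cdot\|_{L^2(x,x+1)}$. The same holds for $(1-t^2)\varphi$. This gives
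\begin{equation}\label{eq:tail}
\int_{|t|>T}t^2\big(|\psi|^2+|\varphi|^2\big)\,dt\lesssim\frac1T\qquad(T\ge1/2)
\end{equation}
and
\begin{equation}\label{eq:mean}
\lim_{T\to\infty}\frac1T\int_T^{2T}\!\!\int_1^2|F(t+\ell)-F(t)|^2\,d\ell\,dt=\sum_a|F_a|^2\int_1^2|e^{\pi ia\ell}-1|^2\,d\ell=:\mathfrak m.
\end{equation}
Here and below, constants may depend on $\psi$. It suffices to prove that $\mathfrak m=0$. For then $F$ is constant, and $F/(1-t^2)\in L^2$ forces $F=0$.

\medskip\noindent\textbf{Step 2: comparison of two scales.}
For $t_1<t_2$ write $\ell=t_2-t_1$ and $m=(t_1+t_2)/2$. On the region
\[
\Omega=\{t_1<t_2\colon t_1t_2>1,\ 1/2<t_1/t_2<2\}
\]
consider the positive measure
\[
d\nu_\psi=(t_1t_2-1)|\psi(t_2)-\psi(t_1)|^2\,\frac{dt_1dt_2}\ell.
\]
Define $\nu_\varphi$ in the same way, and put $\nu=\nu_\psi+\nu_\varphi$ and $\Phi(\eta)=\nu\{\eta<\ell<\eta t_1t_2\}$. We claim that
\begin{equation}\label{eq:flux}
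\Phi(\eps)\le\Phi(\eta)+C\eps\log(1/\eps)\qquad(0<\eta<\eps<1/2).
\end{equation}

The Fourier transform of $m\mapsto\psi(m+\ell/2)-\psi(m-\ell/2)$ vanishes on $A$. Since $m^2=t_1t_2+\ell^2/4$, inequality \eqref{eq:wirt} gives
\[
\int(t_1t_2-1)|\psi(t_2)-\psi(t_1)|^2\,dm\ge-\ell^2\|\psi\|_2^2.
\]
Integrate over $\eta<\ell<\eps$ against $d\ell/\ell$. Pairs with $t_1t_2>1$ and $\ell<1/2$ belong to $\Omega$, so
\[
\iint_{t_1t_2<1,\ \eta<\ell<\eps}(1-t_1t_2)|\psi(t_2)-\psi(t_1)|^2\,\frac{dt_1dt_2}\ell\le\nu_\psi\{\eta<\ell<\eps\}+C\eps^2.
\]
On the left, keep only the pairs in the image of $\Omega$ under $S$, and substitute $t_i\mapsto-1/t_i$. Since $\psi(-1/t)=t^2\varphi(t)$, the left side becomes
\begin{equation}\label{eq:inverted}
\iint_{\Omega\cap\{\eta t_1t_2<\ell<\eps t_1t_2\}}(t_1t_2-1)\Big|\frac{t_2}{t_1}\varphi(t_2)-\frac{t_1}{t_2}\varphi(t_1)\Big|^2\frac{dt_1dt_2}\ell.
\end{equation}
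The last square has the same cross term as $|\varphi(t_2)-\varphi(t_1)|^2$. On $\Omega$ the two squares therefore differ by $O\big(\ell|t_1|^{-1}(|\varphi(t_1)|^2+|\varphi(t_2)|^2)\big)$. In the region of integration, $|t_1|\asymp|t_2|>1/2$ and $\ell\lesssim\min(\eps t_1^2,|t_1|)$. So \eqref{eq:inverted} differs from $\nu_\varphi\{\eta t_1t_2<\ell<\eps t_1t_2\}$ by at most a constant times
\[
\int_{|t|>1/2}t^2|\varphi(t)|^2\min(\eps|t|,1)\,dt\lesssim\eps\log(1/\eps).
\]
The last bound follows from \eqref{eq:tail} by dyadic decomposition. Adding the estimate with $\psi$ and $\varphi$ exchanged, we get
\[
\nu\{\eta t_1t_2<\ell<\eps t_1t_2\}\le\nu\{\eta<\ell<\eps\}+C\eps\log(1/\eps).
\]
The right side is finite. Moreover,
\[
\nu\{\eta t_1t_2<\ell<\eps t_1t_2\}+\Phi(\eta)=\nu\{\eta<\ell<\eps t_1t_2\}=\nu\{\eta<\ell<\eps\}+\Phi(\eps).
\]
This proves \eqref{eq:flux}.

\medskip\noindent\textbf{Step 3: conclusion.}
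We first show that $\Phi(\eta)\to0$ as $\eta\to0$. Let $T\ge2$. The pairs with $|t_1|\le T$ contribute at most
\[
2T^2\log(2T^2)\sup_{\ell\le2\eta T^2}\big(\|\psi(\cdot+\ell)-\psi\|_2^2+\|\varphi(\cdot+\ell)-\varphi\|_2^2\big),
\]
which tends to $0$ with $\eta$. The other pairs contribute at most a constant times
\[
\int_{|t|>T/2}t^2\log(2+|t|)\big(|\psi|^2+|\varphi|^2\big)\,dt\lesssim\frac{\log T}T,
\]
uniformly in $\eta$. So $\Phi(\eta)\to0$, and \eqref{eq:flux} yields $\Phi(\eps)\lesssim\eps\log(1/\eps)$.

On the other hand, let $T=2\eps^{-1/2}$. All pairs with $T<t_1<2T$ and $1<\ell<2$ are counted in $\Phi(\eps)$. For these pairs,
\[
\psi(t_2)-\psi(t_1)=\frac{F(t_2)-F(t_1)}{1-t_1^2}+O\big(T^{-3}|F(t_2)|\big).
\]
By \eqref{eq:mean}, $\Phi(\eps)\ge\eps^{1/2}(c\,\mathfrak m-o(1))$ as $\eps\to0$, with $c>0$. The two bounds are compatible only if $\mathfrak m=0$.\qed

\section{Applications and further results}\label{sec:appl}

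\subsection{Proof of Corollary \ref{cor}}
If $p\ge2$, then $L^1\cap L^p\subset\cH_0$, and Theorem~\ref{thm:critical} applies. If $p<2$, Lemma~\ref{lem:delta} provides $\alpha\beta<1$ with $p<p_c(\alpha\beta)$. Theorem~\ref{thm:negative} then gives a counterexample with gaps at most $\alpha+2\eps$ and $\beta$, and $(\alpha+2\eps)\beta<1$ for small $\eps$. This proves (I).

If $p\le4/3$, then $p<p_c(\alpha\beta)$ for every $\alpha\beta<1$. So Theorem~\ref{thm:negative} gives counterexamples with arbitrarily small gaps. If $p>4/3$, choose $\alpha_0<1$ with $p_c(\alpha_0^2)<p$. By Theorem~\ref{thm:main}, the lattice cross with steps $\alpha_0,\alpha_0$ is $L^p$-stable, say with tolerance $\eps<\alpha_0$. A sequence with gaps at most $\eps$ has a subsequence whose gaps are within $\eps$ of $\alpha_0$: take the first point of each interval $[\alpha_0n,\infty)$. By dilation, (II) holds with $c_p=\eps^2$.\qed

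\subsection{Proof of Theorem \ref{thm:generic}}
We use the classical fact that rationally independent frequencies form a Sidon set. The conditions at $a=0$ and $b=0$ coincide, so we may assume that $0\in B$ and $0\notin A$. Enlarge $A$ to a locally finite, rationally independent set $A'$ with $A'\setminus A$ infinite. It suffices to show that
\[
\cN(\emptyset,B)\longrightarrow c_0(A'),\qquad\psi\longmapsto\widehat\psi|_{A'}
\]
is onto, or equivalently that its adjoint is bounded below.

The annihilator of $\cN(\emptyset,B)$ in $L^\infty$ consists of the functions $G(1/t)$, where $G$ lies in the weak-star closed span of $\{e^{-\pi ibt}\}_{b\in B}$. Let $G$ be such a function, let $F(t)=\sum_{a\in A'}c_ae^{-\pi iat}$ with $(c_a)\in\ell^1$, and put $d=\|F(t)-G(1/t)\|_\infty$. We shall prove that $\sum|c_a|\le2d$.

Since $F$ is continuous at $0$, we have $|G(t)-F(0)|\le d+o(1)$ almost everywhere as $|t|\to\infty$. The convolution of $G$ with a Fej\'er kernel satisfies the same bound. It is a trigonometric polynomial, because $B$ is locally finite. By almost periodicity, it stays within $d$ of $F(0)$ on the whole line. Letting the kernel concentrate at $0$, we get $\|G-F(0)\|_\infty\le d$, and hence $\|F-F(0)\|_\infty\le2d$.

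By Kronecker's theorem, $F$ comes arbitrarily close to both $\sum|c_a|$ and $-\sum|c_a|$. So $\sum|c_a|\le\|F-F(0)\|_\infty\le2d$, as required.\qed

\subsection{Remaining questions}
Two finer questions are not answered here. First, fix $\alpha\beta<1$ and consider all crosses satisfying the one-sided condition \eqref{eq:gaps}. We have shown that uniqueness holds for all of them if $p\ge2$, and fails for some of them if $p<p_c(\alpha\beta)$. Corollary~\ref{cor} shows that the threshold tends to $4/3$ as $\alpha\beta\to0$. We do not know whether it equals $p_c(\alpha\beta)$, that is, whether nearly regular crosses are the worst ones.

Second, at the endpoint $p=p_c(\alpha\beta)$, the counterexamples for Theorem~\ref{thm:main} slightly change the mean spacing. We do not know whether they can be chosen with $\sup_n|a_n-\alpha n|$ small, as they can for every $p<p_c(\alpha\beta)$.

\end{document}
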